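\documentclass[aps,onecolumn,pre]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\eps}{\varepsilon}
\newcommand{\V}{\mathcal{V}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{Explosion of interfacial waves and layer rupture in a two-layer fluid system under longitudinal vibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the interface between two inviscid fluid layers in a container that vibrates horizontally at high frequency. Formal expansions near the instability threshold have shown that long waves obey the `plus' Boussinesq equation, whose solutions can explode. An explosion invalidates the expansion, so it has remained unknown whether the outcome is a finite-amplitude relief or a rupture. We answer this question with the averaged Euler equations for spatially periodic waves of arbitrary amplitude, slope and wavelength. First, we prove that the Boussinesq equation describes their solutions up to its blow-up time. Second, under an explicit condition on the layer thicknesses, we prove a virial inequality that gives breakdown criteria and lifetime bounds at any distance below the threshold. Third, we show that no Boussinesq explosion saturates. With any short-wave cutoff the interface reaches a wall, and the rescaled rupture time tends to the Boussinesq blow-up time as the threshold is approached and the cutoff is removed. Without a cutoff, the same time bounds the life of a smooth single-valued interface.
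\end{abstract}

\maketitle

\section{Introduction}

Horizontal shaking can raise a stationary relief on the interface of two liquids, as Wolf observed~\cite{Wolf}. Lyubimov and Cherepanov~\cite{LC} found the instability threshold of the flat interface and a variational description of steady reliefs. For thin layers the instability is long-wavelength. Vibrations of finite frequency were treated in~\cite{Khenner}.

The nonlinear evolution was first described by Goldobin {\it et al.}~\cite{G15}. For equal layers near the threshold, their multiscale expansion gives the `plus' Boussinesq equation. Pimenova {\it et al.}~\cite{P18} extended the expansion to unequal layers and three dimensions. In this equation, perturbed slow solitons and some head-on collisions explode~\cite{G15,G14,BZ}. The equation, however, requires the displacement to be much smaller than the layer thickness. It cannot tell whether an explosion ends in a finite relief or in a rupture, and both outcomes are left open in~\cite{G15}.

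Here we work with the averaged Euler equations and make no expansion in amplitude or wavelength. We obtain three results for periodic waves.
\begin{enumerate}
\item The Boussinesq approximation is proved up to the blow-up time, for all thicknesses at which the equation is of the `plus' type.
\item For thin layers, explicit criteria for finite-time breakdown hold at any vibration intensity below the threshold. For equal layers with density ratio 2, ``thin'' means thinner than $0.63$ capillary lengths.
\item For such layers, every Boussinesq explosion leads to a breakdown of the fluid system, with a delay that is negligible on the Boussinesq time scale.
\end{enumerate}
If the equations are given a short-wave cutoff, however high, the breakdown is a contact of the interface with a wall. Our bounds do not depend on the cutoff.

The virial functional we use was studied for water waves by Alazard and Zuily~\cite{AZ} and for two fluids by Yang~\cite{Yang}. They deduced power-law growth of slope or curvature when gravity is not stabilizing. Coutand~\cite{Coutand} proved finite-time breakdown or contact for a heavy drop sinking in a lighter fluid. In our system gravity is stabilizing and the flat state is linearly stable, and the main task is to control the nonlocal vibrational force at finite amplitude. Our last step adapts the concavity method~\cite{Levine,KL}. Integral criteria of explosive growth are also known for amplitude equations of electrified surfaces~\cite{ZZ}.

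Section~\ref{s2} states the problem. Section~\ref{s3} derives the averaged equations and their Boussinesq limit. Section~\ref{s4} treats rupture, and Sec.~\ref{s5} summarizes the results and their limitations.

\section{Problem statement and governing equations}\label{s2}

Two inviscid incompressible fluids fill the gap $-h_2<z<h_1$ of a container that moves along $x$ with velocity $b\cos\omega t$. The upper fluid has density $\rho_1$, the lower one has density $\rho_2>\rho_1$, and the interface is $z=\zeta(x,t)$. The unit of length is the capillary length $L=\sqrt{\alpha/[(\rho_2-\rho_1)g]}$, where $\alpha$ is the surface tension. The units of time and density are $\sqrt{L/g}$ and $\rho_2-\rho_1$.

We use the container frame and consider plane potential flow $\vec v=(u,w)=\nabla\phi_j$. The velocity and $\zeta$ have period $\ell$ in $x$, and $\zeta$ has zero mean. An integral $\int$ with no variable shown is over one period in $x$, $\iint$ is over the periodic cell, and $\|\cdot\|$ is the $L^2$ norm. We write $\jump{f}=f_2-f_1$ at the interface, and
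\begin{gather*}
H=h_1+h_2,\qquad d_1=h_1-\zeta,\qquad d_2=h_2+\zeta,\qquad a=\max_x|\zeta|,\qquad m=\frac{\rho_1}{h_1}+\frac{\rho_2}{h_2},\\
\kappa=\frac1\rho,\qquad \gamma=\kappa_1-\kappa_2=\frac1{\rho_1\rho_2},\qquad Z=\rho_2h_1+\rho_1h_2,\\
R=\kappa_1d_1+\kappa_2d_2=\gamma(Z-\zeta),\qquad R_0=\gamma Z,\qquad \theta_j=\frac{\kappa_jh_j}{R_0},\qquad\theta_1+\theta_2=1 .
\end{gather*}
The letters $C$ and $c$ denote positive constants.

As in~\cite{LC,G15}, the remote end walls make the total flux zero in this frame. The stream function $\psi$, with $u=\psi_z$ and $w=-\psi_x$, is therefore continuous, periodic and zero on both horizontal walls. The flow is fixed by $\zeta$ and by $\sigma=\partial_x\jump{\rho\phi}=\jump{\rho(u+\zeta_xw)}$, because $\psi$ is the maximizer in
\begin{equation}
K[\sigma]=\max_\psi\Big\{\int\sigma\,\psi(x,\zeta)-\frac12\iint\rho|\nabla\psi|^2\Big\}
=\frac12\iint\rho|\vec v|^2=\frac12\int\sigma q .
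\label{K}
\end{equation}
Here $q=\psi(x,\zeta)$ is the flux in the lower layer. Both $\vec v[\sigma]$ and $q[\sigma]$ are linear in $\sigma$. The Cauchy--Schwarz inequality in each layer gives
\begin{equation}
\int\Big(\frac{\rho_1}{d_1}+\frac{\rho_2}{d_2}\Big)q^2\le\iint\rho u^2,
\qquad\text{hence}\qquad \|q\|^2\le CK,\quad K\le C\|\sigma\|^2 .
\label{q}
\end{equation}

Up to functions of time, the pressure is $-\rho_j(\dot\phi_j+|\vec v|^2/2+z-b\omega x\sin\omega t)$. We put $\jump{\rho\phi}=\varphi-bx\cos\omega t$, which removes the container acceleration. The kinematic condition and the capillary pressure balance become
\begin{equation}
\dot\zeta=-\partial_xq[\sigma],\qquad
\dot\varphi=\Big(\frac{\zeta_x}{\sqrt{1+\zeta_x^2}}\Big)_x-\zeta-\Pi(\vec v[\sigma]),\qquad
\sigma=\varphi_x-b\cos\omega t,
\label{exact}
\end{equation}
where $\Pi(\vec v)=\jump{\rho(u^2/2-w^2/2+\zeta_xuw)}$. Additive functions of time in $\varphi$ are ignored. The mean of $\varphi_x$ is conserved, and we take it to be zero, so that $\varphi$ is periodic.

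One identity will be used repeatedly. Let $(u,w)$ be solenoidal and irrotational in each layer, with $w=0$ on the walls. Then the vector $\rho\,(uw,(w^2-u^2)/2)$ has zero divergence in each layer. Multiplying by a smooth periodic function $f(x,z)$ and integrating gives
\begin{equation}
\int f(x,\zeta)\,\Pi=-\iint\rho\Big(uwf_x+\frac{w^2-u^2}2f_z\Big)
+\frac{\rho_2}2\int fu^2\big|_{z=-h_2}-\frac{\rho_1}2\int fu^2\big|_{z=h_1}.
\label{stress}
\end{equation}

Now displace all points vertically by a small $f$ that vanishes on the walls, and carry $\psi$ along. The first term in the braces of~(\ref{K}) does not change. To first order, the second changes by the right side of~(\ref{stress}). Thus $\delta K/\delta\zeta=\Pi$ at fixed $\sigma$, and~(\ref{exact}) has the known canonical form of two-fluid motion~\cite{BB}.

\section{Governing equations for finite-amplitude patterns}\label{s3}

\subsection{Derivation of equations}

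System~(\ref{exact}) is in the standard form for averaging as $\omega\to\infty$. Since $\Pi$ is quadratic, averaging replaces $\sigma$ by $\varphi_x$ and adds the force $-(b^2/2)\Pi(\vec v[1])$.

The field $\vec e_x-\vec v[1]$ is solenoidal and has flux $H$. After multiplication by $\rho$, its tangential component is continuous at the interface. It can therefore be written as $(H/R_0)\kappa\nabla X$, with a continuous function $X=x+\gamma\chi$ such that
\begin{equation}
\nabla\cdot(\kappa\nabla X)=0,\qquad \chi_z=0\ \text{on the walls},\qquad \int\kappa\chi_x\,dz=\zeta .
\label{chi}
\end{equation}
The last condition says that the flux of $\kappa\nabla X$ is $R_0$. The gradient of $\chi$ is periodic. Let $U$ be the horizontal mean of $\chi_x$, which is independent of $z$, and define
\[
\bar\chi(x)=\chi(x,\zeta(x)),\qquad \V=\frac12\iint\kappa|\nabla\chi|^2 .
\]

Integration by parts gives $\iint\kappa\nabla X\cdot\nabla\chi=R_0\ell U$. Also, by~(\ref{chi}), $0=\iint\kappa\chi_x=R_0\ell U-\gamma\int\!\int_0^\zeta\chi_x\,dz$. Hence
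\begin{equation}
2\V=Z\ell U=\int\!\!\int_0^\zeta\chi_x\,dz=\int\zeta\bar\chi_x ,
\label{V}
\end{equation}
where the last step is an integration by parts in $x$. In particular, $\V\le C\int|\zeta|$ by the Cauchy--Schwarz inequality. The flux condition also gives
\begin{equation}
\V=\frac12\int\frac{\zeta^2}R+\V_1,\qquad
\V_1=\frac12\iint\kappa\big[(\chi_x-\zeta/R)^2+\chi_z^2\big]\ge0 .
\label{V1}
\end{equation}

Substituting $\vec v[1]=\vec e_x-(H/R_0)\kappa\nabla X$ and using~(\ref{V}), we find
\[
\Pi(\vec v[1])=\mathrm{const}-(H/Z)^2\big[\bar\chi_x-\Pi(\kappa\nabla\chi)\big],\qquad
K[1]=\mathrm{const}-(H/Z)^2\V .
\]
From now on $\vec v$, $\phi_j$, $q$ and $K$ refer to $\sigma=\varphi_x$. The {\em averaged equations} are
\begin{equation}
\dot\zeta=-q_x,\qquad
\dot\varphi=\Big(\frac{\zeta_x}{\sqrt{1+\zeta_x^2}}\Big)_x-\zeta-\Pi(\vec v)+rR_0\big[\bar\chi_x-\Pi(\kappa\nabla\chi)\big].
\label{av}
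\end{equation}
Here $r=b^2/b_0^2$, and $b_0^2=2Z^3/(\rho_1\rho_2H^2)$ is the long-wave threshold of~\cite{P18}. In the notation of~\cite{G15}, $r=B/B_0$. We assume $0<r<1$. The equations are canonical, with the conserved energy
\begin{equation}
E=K+\frac12\|\zeta\|^2+\int\big(\sqrt{1+\zeta_x^2}-1\big)-rR_0\V .
\label{E}
\end{equation}

\subsection{Short-wave cutoff and the meaning of rupture}\label{cut}

Averaging is not meant to describe capillary ripples so short that they resonate with the vibration~\cite{Khenner}. It is thus natural to consider~(\ref{av}) also with a cutoff $n$. By this we mean that $\zeta$ and $\varphi$ are trigonometric polynomials of degree at most $n$, and that the right sides are projected onto such polynomials. The flow in the bulk is still determined exactly. This is a finite-dimensional Hamiltonian system with energy~(\ref{E}). For it, the passage from~(\ref{exact}) to~(\ref{av}) is the classical averaging theorem~\cite{BM}.

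The value $n=\infty$ will stand for any smooth solution of~(\ref{av}) itself. In both cases $[0,t_*)$ is the interval on which the solution exists with $-h_2<\zeta<h_1$. Below we multiply~(\ref{av}) only by functions that the projection leaves unchanged, so the estimates hold uniformly in $n\le\infty$.

For finite $n$ we take the maximal interval. Then {\em a finite $t_*$ means that the interface touches a wall at time $t_*$}. Indeed, $\V\le CH\ell$, so $K$ and $\|q\|$ are bounded, and the polynomial $\zeta$ has a limit as $t\to t_*$. If this limit touched neither wall, $K$ would remain a uniformly positive definite form in $\varphi_x$. Then $\varphi_x$ would be bounded and the solution could be continued.

\subsection{The `plus' Boussinesq equation as an exact limit}\label{lim}

Put $r=1-\eps^2$, $\ell=\ell_0/\eps$, $\xi=\eps x$ and $T=\eps^2t$. The system derived formally in~\cite{G15,P18} is, in our units,
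\begin{equation}
m\eta_T=-\Phi_{\xi\xi},\qquad
\Phi_T=D\eta_{\xi\xi}-\eta+\frac{3\eta^2}{2Z},\qquad
D=1-\frac{\theta_1h_1^2+\theta_2h_2^2}3 .
\label{BE}
\end{equation}
We assume $D>0$, which for equal layers means $h<\sqrt3$.

Let $(\eta,\Phi)$ be a smooth $\ell_0$-periodic solution, with $\eta$ of zero mean, and let $T_B\le\infty$ be its maximal existence time. In the Duhamel formula for $\eta$, the Fourier multiplier acting on $\eta^2$ is bounded, because the linear frequency grows as the square of the wavenumber. By Gronwall's inequality, bounded weak solutions are unique, and smooth solutions persist while $\eta$ is bounded.

We solve~(\ref{av}) with the data $(\zeta,\varphi)=\eps^2(\eta,\Phi)(\eps x,0)$, projected onto $n$ modes. We let $\eps\to0$, with $n\to\infty$ at any rate or with $n=\infty$. By~(\ref{q}) and~(\ref{V1}),
\begin{equation}
E\le C\eps^5 .
\label{E5}
\end{equation}
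Fix $T_1<T_B$ and $A>\max_{T\le T_1}|\eta|$. We work on the largest initial time interval on which $t<t_*$, $T\le T_1$ and $a\le A\eps^2$. No bound on the slope is assumed. Slopes are measured by
\[
\mu(s)=\frac{2s^2}{4+|s|},
\]
which is comparable to $\min(s^2,|s|)$.

{\em Smallness of the pulsation potential.}
Let $\osc\chi$ be the largest difference of values of $\chi$ on one vertical section. We have $\|\nabla\chi\|^2\le C\int|\zeta|\le C\eps$. By the Cauchy--Schwarz inequality, each point $(x_0,0)$ is the centre of a circle of radius between $\eps$ and $2\eps$ on which $\chi$ varies by at most $C\|\nabla\chi\|$. By the maximum principle for $X$, $\chi$ varies by at most $C\eps^{1/2}$ inside this circle. For $|z|\ge\eps$, harmonicity and even reflection in the walls give $|\nabla\chi|\le C\|\nabla\chi\|/|z|$. Therefore
\begin{equation}
\osc\chi\le C\eps^{1/2}\ln(1/\eps)\to0 .
\label{small}
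\end{equation}

{\em Energy bound.}
Let $y=z+h_2$ in the lower layer and $y=z-h_1$ in the upper one. Define
\[
P=\int\kappa(\bar\chi-\chi)\,dz=\int\kappa y\chi_z\,dz,\qquad S=\frac{\kappa_1d_1^3+\kappa_2d_2^3}3 .
\]
Differentiating the first expression for $P$ and using~(\ref{chi}), we get
\begin{equation}
R\bar\chi_x=\zeta+P_x .
\label{P}
\end{equation}
With~(\ref{V}) and~(\ref{V1}), this gives $2\V_1=-\int R_0\zeta_xP/R^2$. The second expression for $P$ gives $2\V_1\ge\int P^2/S$. Since $S/R_0\to1-D$, and $\max|P|\to0$ by~(\ref{small}),
\[
R_0\V_1\le R_0\int\Big(\frac{R_0|\zeta_xP|}{R^2}-\frac{P^2}{2S}\Big)
\le\int\min\Big\{\frac{1-D+o(1)}2\,\zeta_x^2,\ o(1)|\zeta_x|\Big\}.
\]
The capillary energy density exceeds the last integrand by at least $c\mu(\zeta_x)$. To see this, use the first entry for slopes below a small fixed value and the second entry for the others. The remaining part of the potential energy is $\frac12\int\zeta^2(1-rR_0/R)\ge-C\int|\zeta|^3\ge-C\eps^5$. Thus~(\ref{E5}) implies
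\begin{equation}
K+\int\mu(\zeta_x)+\V_1+\|P\|^2+\int|\zeta_xP|\le C\eps^5 .
\label{apr}
\end{equation}
The last term is estimated separately on $|\zeta_x|\le1$ and on $|\zeta_x|>1$.

{\em Kinematic condition.}
Suppose only that $a\le\frac12\min h_j$. In $\varphi=\jump{\rho\phi}$, replace each $\phi_j$ by its vertical mean over the part $|z|>a$ of its layer. The error is at most $C\int|w|\,dz$, which is $O(\sqrt K)$ in $L^2$. The $x$-derivative of the new expression is
\[
\frac{\rho_2\psi(x,-a)}{h_2-a}+\frac{\rho_1\psi(x,a)}{h_1-a}=mq+O(\sqrt{aK})\quad\text{in }L^2 .
\]
Hence, for every smooth periodic $G(x)$,
\begin{equation}
\Big|\int G_x\varphi+m\int Gq\Big|\le C\big(\sqrt a\,\|G\|+\|G_x\|\big)\sqrt K ,
\label{kin}
\end{equation}
where $C$ depends only on $\rho_j$ and $h_j$.

Let $k(x)=p(\eps x)$, where $p$ is a fixed trigonometric polynomial of zero mean. Then $\|k_x\|=O(\eps^{1/2})$ and $\|k_{xx}\|=O(\eps^{3/2})$. Taking $G=k_x$ gives
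\begin{equation}
m\frac d{dt}\int k\zeta=-\int k_{xx}\varphi+O(\eps^4).
\label{w1}
\end{equation}

{\em Dynamic condition.}
Multiply the second equation of~(\ref{av}) by $k$ and integrate. Since $|s/\sqrt{1+s^2}-s|\le C\mu(s)$, the capillary term gives $\int k_{xx}\zeta+O(\eps^6)$.

For the terms with $\Pi$, we use~(\ref{stress}) with $f=k(x)e(z)$. Here $e$ is fixed, equals $1$ near $z=0$, and vanishes near the walls. By~(\ref{apr}), $\int k\,\Pi(\vec v)=O(\eps^5)$. Moreover, $\chi_z$ and $\chi_x-\zeta/R$ are $O(\eps^{5/2})$ in $L^2$, while $\|\zeta\|=O(\eps^{3/2})$. Therefore
\[
\int k\,\Pi(\kappa\nabla\chi)=\frac1{2R_0^2}\int k\zeta^2\int\kappa e_z\,dz+O(\eps^4)
=-\frac{\gamma}{2R_0^2}\int k\zeta^2+O(\eps^4).
\]

Next, (\ref{P}) and~(\ref{apr}) give
\[
\int k\bar\chi_x=\int\frac{k\zeta}R-\frac1{R_0}\iint k_x\,y\kappa\chi_z+O(\eps^5).
\]
The strip $|z|<a$ contributes $O(\eps^4)$ to the double integral. Outside it, $\kappa\chi_z=-F_x$, where $F$ is the integral of $\kappa\chi_x$ in $z$ from the wall of the same layer. We have $F=\kappa y\zeta/R+O(\eps^{5/2})$ in $L^2$. Integration by parts in $x$ then shows that the double integral equals $(1-D)\int k_{xx}\zeta+O(\eps^4)$.

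Collecting the terms and using $rR_0/R=1-\eps^2+\zeta/Z+O(\eps^4)$, we obtain
\begin{equation}
\frac d{dt}\int k\varphi=\int\Big(Dk_{xx}\zeta-\eps^2k\zeta+\frac{3}{2Z}k\zeta^2\Big)+O(\eps^4).
\label{w2}
\end{equation}
The retained terms in~(\ref{w1}) and~(\ref{w2}) are of order $\eps^3$. These equations are therefore the weak form of~(\ref{BE}), with errors $O(\eps)$.

{\em Passage to the limit.}
By~(\ref{apr}), the function $\eta_\eps=\eps^{-2}\zeta$ satisfies
\[
|\eta_\eps(\xi,T)-\eta_\eps(\xi',T)|\le C|\xi-\xi'|^{1/2}+C\eps^3 .
\]
Also $\eps^{-3}q$ is bounded in $L^2(d\xi)$, so each Fourier coefficient of $\eta_\eps$ is Lipschitz in $T$, uniformly in $\eps$. Every sequence of $\eta_\eps$ thus has a uniformly convergent subsequence. By~(\ref{w2}), the nonconstant Fourier modes of $\eps^{-2}\varphi$ converge as well. The limit is a bounded weak solution of~(\ref{BE}) with the given data, so it equals $(\eta,\Phi)$. In particular, the bound $a\le A\eps^2$ is never reached when $\eps$ is small. We have proved the following.

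\medskip
\noindent{\bf Result 1.} {\em Let $D>0$ and $T_1<T_B$. Then $\eps^{-2}\zeta(x,t)-\eta(\eps x,\eps^2t)\to0$, uniformly in $x$ and in $t\le T_1/\eps^2$, $t<t_*$. For finite cutoffs, $t_*>T_1/\eps^2$ for all small $\eps$.}
\medskip

For later use, let $Y$ be the zero-mean antiderivative of $\zeta$, and put
\[
N=\|Y\|,\qquad I=\int\zeta\varphi .
\]
Then $\dot N\le\|q\|$. Let $N_B(T)$ be the corresponding norm for $\eta$. By~(\ref{kin}), $I=-m\int Yq+O(\eps^4)$. The rescaled $Y$ converges strongly. By~(\ref{w1}), $m\eps^{-3}q$ converges weakly to $\Phi_\xi$, up to its mean. Hence at $T=T_1$
\begin{equation}
\eps^{-1}N^2\to N_B^2,\qquad \eps^{-3}I\to\int\eta\Phi\,d\xi=mN_B\frac{dN_B}{dT}.
\label{conv}
\end{equation}

\section{Layer rupture below the linear instability threshold}\label{s4}

\subsection{Virial identity}

We return to arbitrary $r<1$, arbitrary $\ell$ and arbitrary amplitude. Introduce the wall terms
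\[
W=\frac12\sum_j\rho_jh_j\int u^2\big|_j,\qquad
W_\chi=\frac12\sum_j\kappa_jh_j\int\chi_x^2\big|_j ,
\]
where $|_j$ denotes the value on the wall of layer $j$. Identity~(\ref{stress}) with $f=z$ gives
\[
\int\zeta\,\Pi(\vec v)=\frac12\iint\rho(u^2-w^2)-W,\qquad
\int\zeta\,\Pi(\kappa\nabla\chi)=\frac12\iint\kappa(\chi_x^2-\chi_z^2)-W_\chi .
\]
We differentiate $I$, use $\int\dot\zeta\varphi=2K$ and~(\ref{V}), and add $3E$. The result is
\begin{equation}
J\equiv\dot I+3E=Q+\frac12\|\zeta\|^2+\int\Gamma(\zeta_x)-rR_0\Big(\iint\kappa\chi_x^2-W_\chi\Big),
\label{vir}
\end{equation}
where
\[
Q=\iint\rho(2u^2+3w^2)+W\ge4K,\qquad
\Gamma(s)=3\big(\sqrt{1+s^2}-1\big)-\frac{s^2}{\sqrt{1+s^2}} .
\]
With $\varsigma=\sqrt{1+s^2}$ one has
\[
\frac{s^2}{\Gamma(s)}=\frac\varsigma2+\frac34+\frac3{4(2\varsigma-1)}\le2+\frac{|s|}2 ,
\]
so $\Gamma\ge\mu$. Only the last term of~(\ref{vir}) can be negative.

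\subsection{The vibrational term at finite amplitude}

First we need a bound on $\osc\chi$ that holds for every shape of the interface. We use the circular distortion theorem~\cite{LVV,AVV}: if $\mathcal F$ is a $\mathcal K$-quasiconformal homeomorphism of the plane and $\mathcal F(0)=0$, then on every circle centred at $0$
\[
\ln\frac{\max|\mathcal F|}{\min|\mathcal F|}\le4.38\,(\mathcal K-1).
\]

Let $\Psi$ be the stream function of $\kappa\nabla X$, equal to $0$ on the bottom and to $R_0$ on the top. Put $\kappa_*=\sqrt{\kappa_1\kappa_2}$. The Jacobian matrix of $(\kappa_*X,\Psi)$ is $\mathrm{diag}(\kappa_*,\kappa)$ times a conformal matrix. Its dilatation is therefore $\mathcal K=\sqrt{\rho_2/\rho_1}$ in both layers.

Consider $\mathcal F=\exp[\pi(\kappa_*X+i\Psi)/R_0]$ as a function of $\exp[\pi(x+iz+ih_2)/H]$. It maps the upper half-plane into itself and is real on the real axis, so it extends by reflection. Since $U\ge0$, we have $X\to\pm\infty$ as $x\to\pm\infty$. Thus $\mathcal F$ is a quasiregular map that fixes $0$ and $\infty$. It has no other zero and winds once around $0$. It consequently has degree one and is a homeomorphism.

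Circles centred at $0$ correspond to vertical sections. Hence $\gamma\osc\chi\le4.38R_0(\mathcal K-1)/(\pi\kappa_*)$, which gives
\begin{equation}
R_0\osc\chi\le M_2\equiv\frac{1.4\,Z^2}{\rho_1\rho_2\big(1+\sqrt{\rho_1/\rho_2}\big)} .
\label{osc}
\end{equation}

Now let $\Delta_j=\bar\chi-\chi|_j$, which is periodic. The integral of $\chi_z^2$ across layer $j$ is at least $\Delta_j^2/d_j$. By~(\ref{V}), $2\V=\sum_j\theta_j\int(\zeta\chi_x|_j-\zeta_x\Delta_j)$. Since $\iint\kappa\chi_x^2=2\V-\iint\kappa\chi_z^2$, we get
\begin{equation}
\iint\kappa\chi_x^2-W_\chi\le
\sum_j\theta_j\int\Big(\zeta\chi_x-\frac{R_0}2\chi_x^2\Big)\Big|_j
+\int\sum_j\Big(\theta_j|\zeta_x\Delta_j|-\frac{\kappa_j\Delta_j^2}{d_j}\Big).
\label{split}
\end{equation}

In the first sum we complete the square. The mean of $\chi_x|_j-\zeta/R_0$ is $U$, so this sum is at most
\[
\frac{\|\zeta\|^2}{2R_0}-\frac{R_0\ell U^2}2 .
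\]
Here $U\ge\rho_1\|\zeta\|^2/(HZ\ell)$, by~(\ref{V}), (\ref{V1}) and $R\le H/\rho_1$.

The second integrand of~(\ref{split}), multiplied by $R_0$, can be bounded in two ways. Maximizing over $\Delta_j$ bounds it by $M_1\zeta_x^2$, where $M_1=\frac14H\max_j\theta_jh_j$. Estimate~(\ref{osc}) bounds it by $M_2|\zeta_x|$. Finally, $\min(M_1s^2,M_2|s|)\le\Theta\mu(s)$ with
\begin{equation}
\Theta=2M_1+\frac{M_2}2=\frac H2\max_j\theta_jh_j+\frac{0.7\,(\rho_2h_1+\rho_1h_2)^2}{\rho_1\rho_2\big(1+\sqrt{\rho_1/\rho_2}\big)} .
\label{Theta}
\end{equation}
Substitution into~(\ref{vir}) yields the {\em virial inequality}
\begin{equation}
J=\dot I+3E\ \ge\ Q+\frac{1-r}2\|\zeta\|^2+\frac{r\|\zeta\|^4}{2\rho_2^2H^2\ell}+(1-\Theta)\int\mu(\zeta_x).
\label{main}
\end{equation}

From now on we assume $\Theta<1$, so that every term on the right is nonnegative. This also ensures $D>0$, because $1-D\le4M_1/3<2/3$. For equal layers of thickness $h$, the condition holds for $h\le0.72L$ when the densities are close, for $h\le0.63L$ when $\rho_2/\rho_1=2$, and for $h\le0.36L$ when $\rho_2/\rho_1=10$.

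\subsection{Rupture criteria at a finite distance from the threshold}

We have $\varphi=\rho_2\phi_2|_2-\rho_1\phi_1|_1+\int\rho w\,dz$. In $I$, we integrate the wall terms by parts and apply the Cauchy--Schwarz inequality. With $N\le\ell\|\zeta\|/(2\pi)$ this gives
\begin{equation}
|I|\le N\sqrt{2mW}+\|\zeta\|\Big(\rho_2H\iint\rho w^2\Big)^{1/2}\le\lambda\|\zeta\|\sqrt Q,
\qquad\lambda^2=\frac{m\ell^2}{2\pi^2}+\frac{\rho_2H}3 .
\label{I}
\end{equation}
Neither the slope nor the distance to the walls enters this bound.

Insert $Q\ge I^2/(\lambda\|\zeta\|)^2$ into~(\ref{main}). Minimize over $\|\zeta\|$, keeping first the quadratic term and then the quartic one. We find
\begin{equation}
J\ge\Omega(I)\equiv\max\Big\{\frac{|I|}\tau,\ \nu|I|^{4/3}\Big\},\qquad
\tau=\frac\lambda{\sqrt{2(1-r)}},\qquad
\nu=\frac32\Big(\frac r{\rho_2^2H^2\ell\lambda^4}\Big)^{1/3}.
\label{ode}
\end{equation}
Thus $\dot I\ge\Omega(I)-3E$. If the right side is positive for all $I\ge I(t_0)$, then $I$ cannot stay finite beyond a finite time. A solution that lasts forever must therefore have $E\ge0$ and $I\le3\tau E$. The time average of $J=\dot I+3E$ is then at most $3E$. This proves the following.

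\medskip
\noindent{\bf Result 2.} {\em Let $\Theta<1$, $0<r<1$ and $n\le\infty$. If $E<0$, or if $I(t_0)>3\tau E$ at some time $t_0$, then
\[
t_*\le t_0+\int_{I(t_0)}^\infty\frac{dI}{\Omega(I)-3E}<\infty .
\]
In particular, $t_*\le(3\pi/\sqrt2)\,(3|E|\nu^3)^{-1/4}$ when $E<0$. For finite $n$, the interface touches a wall at time $t_*$. Every solution with $t_*=\infty$ satisfies}
\[
\limsup_{t\to\infty}\frac1t\int_0^t\|\zeta\|^2\,dt'\le\frac{6E}{1-r}.
\]

Negative energies occur far from the threshold. For $\varphi=0$, (\ref{V1}) gives
\[
E\le\frac12\int\Big[\zeta^2\Big(1-\frac r{1-\zeta/Z}\Big)+\zeta_x^2\Big].
\]
A smooth plateau of length $\ell_1$, with height between $Z(1-r)$ and $h_1$, contributes $-c\ell_1+O(1)$. Lowering the rest of the interface to restore the mean costs $O(\ell_1^2/\ell)$. Hence long cells contain states at rest with $E<0$ whenever $Z(1-r)<h_1$, that is, whenever
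\[
r>\frac{\rho_1(h_1+h_2)}{\rho_2h_1+\rho_1h_2}.
\]
For equal layers this reads $r>2\rho_1/(\rho_1+\rho_2)$. When the upper fluid is light, a small fraction of the threshold intensity is therefore enough.

\subsection{Explosion time and rupture time}

We return to the setting of Sec.~\ref{lim} and suppose that $T_B<\infty$. This happens, for example, when the Boussinesq energy is negative~\cite{KL}. In this subsection $C$ and $c$ depend only on $\rho_j$, $h_j$, $\ell_0$ and the initial data.

{\em Every explosion meets the criterion of Result 2.}
System~(\ref{BE}) conserves $\int(\Phi_\xi^2/m+D\eta_\xi^2+\eta^2-\eta^3/Z)\,d\xi$. By interpolation, $\int|\eta|^3d\xi\le CN_B^{5/4}\|\eta_\xi\|^{7/4}$. If $N_B$ were bounded, then $\|\eta_\xi\|$ and $\max|\eta|$ would be bounded, and the solution would continue past $T_B$. So $\ln N_B$ is unbounded above on a finite time interval. For every $\Lambda$ there is then a $T_1<T_B$ at which $N_B\ge1$ and $dN_B/dT\ge\Lambda N_B$.

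Put $t_1=T_1/\eps^2$. We seek an upper bound on $t_*$, so we may assume $t_*>t_1$. By~(\ref{conv}), for small $\eps$ the values $I_1$ and $N_1$ at $t_1$ satisfy
\[
I_1\ge c\Lambda\eps^3,\qquad N_1^2/I_1\le C/(\Lambda\eps^2).
\]
Also $\tau\le C\eps^{-2}$ and $\nu\ge c\eps^{5/3}$. While $I\ge I_1$, (\ref{ode}) gives $J\ge c\Lambda\eps^5$. In view of~(\ref{E5}), for large $\Lambda$ we have
\begin{equation}
\dot I\ge0.99\,J>0\qquad\text{for all }t\ge t_1 .
\label{99}
\end{equation}
We may therefore use $I$ as the independent variable.

{\em Growth from $I_1$ to a small fixed value $I_2$.}
We claim that for $I_1\le I\le I_2$
\begin{equation}
\frac{dN}{dI}\le0.46\,\frac NI+\frac C{\sqrt{\eps I}},\qquad
\frac{dt}{dI}\le\frac{CN^2}{I^2}+\frac C{\eps I}.
\label{claim}
\end{equation}
At times when $\dot I\ge\eps I$, both inequalities are immediate, since $\dot N\le\|q\|\le C\sqrt{\dot I}$.

At the other times $J\le C\eps I$. Then~(\ref{main}) gives $\|\zeta\|^2\le CI/\eps$ and $\int\mu(\zeta_x)\le C\eps I$. Since $\zeta$ has a zero,
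\[
a^2\le2\int|\zeta\zeta_x|\le C\|\zeta\|\Big(\int\mu(\zeta_x)\Big)^{1/2}+C\int\mu(\zeta_x)\le CI_2 .
\]
So the amplitude is small at these times. Inequality~(\ref{kin}) with $G=Y$ and inequality~(\ref{I}) give two bounds:
\[
I\le mN\|q\|+C\big(\sqrt a\,N+\|\zeta\|\big)\sqrt Q,\qquad
I\le N\sqrt{2mW}+C\|\zeta\|\sqrt Q .
\]
We add them with weights $4/5$ and $1/5$. By~(\ref{q}), $m\|q\|^2\le(1+Ca)\iint\rho u^2$, and so
\[
\tfrac45m\|q\|+\tfrac15\sqrt{2mW}\le\Big(\frac{4m^2\|q\|^2+2mW}5\Big)^{1/2}\le(1+Ca)\sqrt{2mQ/5}.
\]
It follows that
\[
I\le\Big[\big(\sqrt{2m/5}+C\sqrt a\big)N+C\sqrt{I/\eps}\,\Big]\sqrt Q,\qquad
\dot N\le(1+Ca)\sqrt{Q/(2m)} .
\]
Recall that $Q\le\dot I/0.99$. Squaring the first inequality gives the second part of~(\ref{claim}). Multiplying the two inequalities gives the first part, provided $I_2$ is small, because $5^{-1/2}/0.99<0.46$.

Since $0.46<1/2$, integration of~(\ref{claim}) yields $N\le N_1(I/I_1)^{0.46}+C\sqrt{I/\eps}$. The time spent with $I_1\le I\le I_2$ is then at most
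\[
\frac{CN_1^2}{I_1}+\frac C\eps\ln\frac{I_2}{I_1}\le\frac C{\Lambda\eps^2}+\frac C\eps\ln\frac1\eps .
\]

{\em Growth beyond $I_2$.}
By~(\ref{ode}) and~(\ref{99}), $\dot I\ge c\eps^{5/3}I^{4/3}$, whatever the amplitude. This stage lasts at most $C\eps^{-5/3}$.

Adding the stages gives $\limsup\eps^2t_*\le T_B+C/\Lambda$, and $\Lambda$ is arbitrary. Result~1 supplies the opposite inequality for finite cutoffs. We arrive at the main conclusion.

\medskip
\noindent{\bf Result 3.} {\em Let $\Theta<1$. Let a smooth periodic solution of the Boussinesq system~(\ref{BE}) blow up at time $T_B$, and take the corresponding data for~(\ref{av}) as in Sec.~\ref{lim}. For finite cutoffs $n\to\infty$, the interface touches a wall for all $r$ close enough to $1$, and the contact time satisfies
\[
(1-r)\,t_*\to T_B\qquad\text{as }r\to1 .
\]
Without a cutoff, smooth solutions satisfy $\limsup_{r\to1}(1-r)\,t_*\le T_B$.}

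\section{Conclusion}\label{s5}

The `plus' Boussinesq equation of~\cite{G15,P18} is an exact limit of the averaged Euler equations throughout the range $D>0$. For layers with $\Theta<1$, the terms it neglects cannot stop its explosions. The criterion $I>3\tau E$ is met while the wave is still weakly nonlinear, and the finite-amplitude stage that follows takes a vanishing fraction of the total time. The blow-up time of the Boussinesq equation thus predicts the rupture time, although the equation does not describe the rupture itself. The same virial inequality gives explicit criteria far below the threshold, where the weakly nonlinear theory does not apply.

These results concern plane, periodic, inviscid flow, with the limit $\omega\to\infty$ taken first. Contact with a wall is proved for finite cutoffs, with bounds that do not depend on the cutoff. Without a cutoff we prove only an upper bound on the life of a smooth single-valued interface, which may also end by overturning or by loss of smoothness. The condition $\Theta<1$ is sufficient and is not claimed to be sharp. Whether explosions can saturate when $\Theta\ge1$ and $D>0$ remains open.

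\end{document}
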